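\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ot}{\operatorname{o.t.}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\dn}{\mathrm{dn}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{defn}[1]{\par\medskip\noindent{\bf #1.}\ }{\par\medskip}

\title[Failure of negative stepping-up]{Cohen Sets, Magidor Forcing and a Consistent Failure of the Negative Stepping-Up Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s, Hajnal and Rado asked whether their negative stepping-up lemma holds without side conditions. From a supercompact cardinal with a measurable above it, we obtain a model where it does not: for a singular strong limit cardinal $\kappa$, $\kappa\not\rightarrow(\kappa,(3)_\omega)^2$, and yet $2^\kappa\rightarrow(\kappa,(m)_\omega)^3$ for every finite $m$. The instance of the lemma which fails there is true in $L$, and so is independent of ZFC.
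\end{abstract}

\maketitle

\head{\S 0. INTRODUCTION}

The negative stepping-up lemma of Erd\H{o}s, Hajnal and Rado, \cite{EHR}, gives conditions under which
$$(1)\qquad \lambda\not\rightarrow(\kappa_\xi)^r_{\xi<\gamma}\quad\text{implies}\quad 2^\lambda\not\rightarrow(\kappa_\xi+1)^{r+1}_{\xi<\gamma}.$$
Here $\lambda$ is infinite, $2\le r<\omega$, $\gamma\geq 2$, the $\kappa_\xi$ are cardinals greater than $r$, and the addition is cardinal addition. The version in \S 24 of \cite{EHMR} applies, for example, if all the $\kappa_\xi$ are finite, if two of them are infinite and one of these is regular, or if $r\ge4$. Erd\H{o}s, Hajnal and Rado asked whether (1) is always true. The question appears near the head of the Erd\H{o}s--Hajnal list \cite{EH} (see also \cite{Ko}), and is number 1167 in Bloom's collection of Erd\H{o}s problems. The case regarded as hardest is $r=2$, with one $\kappa_\xi$ singular and the others finite. Its simplest form is whether, for singular $\kappa$,
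$$(2)\qquad \kappa\not\rightarrow(\kappa,(3)_\omega)^2\quad\text{implies}\quad 2^\kappa\not\rightarrow(\kappa,(4)_\omega)^3.$$
As far as we know, no counterexample to (1), even a consistent one, has been given.

We show that (2), and hence (1), can fail. The work lies in the following positive relation.

\begin{stmt}{Theorem 1}
In $V$, let $\omega<\theta=\cf\theta<\kappa<\chi$, where $\chi$ is measurable, and $\kappa$ is supercompact and remains so after any $<\kappa$-directed closed forcing. Let $W$ be obtained by adding $\chi$ Cohen subsets of $\kappa$ and then changing the cofinality of $\kappa$ to $\theta$ by Magidor forcing. In $W$, $\kappa$ is a strong limit cardinal of cofinality $\theta$, and
$$2^\kappa\rightarrow(\kappa,(m)_\gamma)^3$$
for all finite $m$ and all infinite cardinals $\gamma$ with $2^\gamma<\theta$.
\end{stmt}

The proof occupies \S\S 1--3. What matters for (2) is that $\theta\rightarrow(\theta,(3)_\gamma)^2$ is not assumed. If a colouring $\sigma$ refutes this relation, then $\kappa\not\rightarrow(\kappa,(3)_\gamma)^2$. Indeed, cut $\kappa$ into $\theta$ bounded intervals, give pairs inside an interval the colour $0$, and colour the other pairs by applying $\sigma$ to the indices of their intervals. By a theorem of \cite{EHR} (see also \S 20 of \cite{EHMR}),
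$$(3)\qquad\text{if GCH holds up to and including }\aleph_\omega,\text{ then }\aleph_{\omega+1}\not\rightarrow(\aleph_{\omega+1},(3)_\omega)^2.$$

Now start with a supercompact $\kappa$ and a measurable $\chi>\kappa$. Arrange the hypothesis of (3) by a small forcing, and then carry out Laver's preparation \cite{La} above $\aleph_{\omega+1}$. Neither step destroys the measurability of $\chi$. The forcing of Theorem 1 adds no subsets of $\theta$, so taking $\theta=\aleph_{\omega+1}$ gives:

\begin{stmt}{Corollary 2}
If ZFC is consistent with a supercompact cardinal and a measurable above it, then it is consistent that for some strong limit cardinal $\kappa$ of cofinality $\aleph_{\omega+1}$,
$$\kappa\not\rightarrow(\kappa,(3)_\omega)^2\qquad\text{and}\qquad 2^\kappa\rightarrow(\kappa,(m)_\omega)^3\ \text{ for all }m<\omega .$$
\end{stmt}

Thus (2) cannot be repaired by replacing $4$ with a larger integer. In the opposite direction we have the next theorem, proved in \S 4. We recall a result of this kind being due to Shelah, and claim no priority for it.

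\begin{stmt}{Theorem 3}
Let $\omega<\theta=\cf\kappa<\kappa$ and let $\gamma$ be infinite. If $\square_\kappa$ holds and $\theta\not\rightarrow(\theta,(3)_\gamma)^2$, then $\kappa^+\not\rightarrow(\kappa,(4)_\gamma)^3$.
\end{stmt}

By (3) and Theorem 3, in $L$ the implication (2) holds for every $\kappa$ of cofinality $\aleph_{\omega+1}$. Hence:

\begin{stmt}{Corollary 4}
Under the consistency assumption of Corollary 2, the statement that {\rm(2)} holds for all singular $\kappa$ of cofinality $\aleph_{\omega+1}$ is independent of ZFC.
\end{stmt}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The method comes from \S\S 2, 3 of Shelah and Stanley's paper \cite{SS}. To obtain a homogeneous set of singular size in a Cohen extension, they canonize the name of the colouring and work with one representative of each block. They then copy the conditions attached to a representative throughout its block, so that genericity replaces it by a large set. We do this for triples. Two things have to be added. First, a triple may contain two copies of the same representative, and its colour must be predicted before the representatives are chosen. This is the purpose of the virtual points of \S 1. Second, $\kappa$ becomes singular only after the Cohen sets are added, and in \S 2 we arrange for the copies to survive this.

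\item Canonizing names along a large cardinal, in order to get positive relations below a power set, is an idea of Shelah, \cite{Sh1}, \cite{Sh2}. In \cite{Sh3} he showed that the failure of GCH at a singular strong limit cardinal yields a positive polarized relation.

\item Some large cardinal assumption is needed for the model above. If $0^\sharp$ does not exist and $\kappa$ is a singular strong limit, then $\square_\kappa$ holds and $2^\kappa=\kappa^+$, by Jensen's covering theorem, so Theorem 3 applies. In our model $2^\kappa$ is very large. We do not decide whether (2) follows from GCH.

\item The colour $0$ is called red, and the other colours are called green. We write $d(x,y,z)$ for $d(\{x,y,z\})$, whatever the order of $x,y,z$. If $t=\{t_0<\dots<t_{n-1}\}$ and $u\subseteq n$, then $t_u=\{t_k\mid k\in u\}$. General facts about forcing and large cardinals are in \cite{Je}. Throughout \S\S 1--3, $V,\theta,\kappa,\chi,W$ are as in Theorem 1.
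\end{enumerate}

\head{\S 1. ADDING COHEN SETS}

Let $\mathbf P$ consist of the functions from subsets of $\chi$ of size $<\kappa$ into $2$. Let $g:\chi\to2$ be generic, and let $V_1=V[g]$. The forcing $\mathbf P$ has the $\kappa^+$-cc and adds no sequences of length $<\kappa$. In $V_1$, $2^\kappa=\chi$ and $\kappa$ is supercompact. In particular, in $V_1$ every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter.

In $V$, fix a normal measure $D$ on $\chi$. By Rowbottom's theorem, every colouring of $[\chi]^n$ with fewer than $\chi$ colours has a homogeneous set in $D$. Applied to the equalities which hold between values of functions, this gives the usual form of the Erd\H{o}s--Rado canonization theorem for $D$:
\begin{itemize}
\item[(C1)] For $F:[\chi]^n\to\chi$ there are $X\in D$, $u\subseteq n$ and a function $F'$, one-to-one on $[X]^{|u|}$, such that $F(t)=F'(t_u)$ for all $t\in[X]^n$.
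\item[(C2)] If $F,F'$ are one-to-one on $[Y]^n,[Y]^{n'}$, where $Y\in D$, then for some $X\in D$, either $n=n'$ and $F,F'$ agree on $[X]^n$, or the images of $[X]^n$ under $F$ and of $[X]^{n'}$ under $F'$ are disjoint.
\end{itemize}
(For (C2), note that if $F(a)=F'(a')$ with $a\ne a'$ in a homogeneous set, then we can move a point which lies in only one of $a,a'$, contradicting injectivity.)

For $n\le3$, consider the functions $[\chi]^n\to\chi$ which are one-to-one on $[X]^n$ for some $X\in D$. Call two of them equivalent if they agree on some such $[X]^n$, and let $\Gamma_n\in V$ contain one function from each class. Say that $X$ is \emph{free} for $\Gamma\subseteq\bigcup_{n\le3}\Gamma_n$ if the map $(F,a)\mapsto F(a)$ is one-to-one on
$$\{(F,a)\mid n\le 3,\ F\in\Gamma\cap\Gamma_n,\ a\in[X]^n\}.$$
By (C2), if $\Gamma\in V$ has size at most $\kappa$, then some $X\in D$ is free for $\Gamma$. The $\Gamma_n$ do not depend on any colouring. This will let us treat colourings which are defined only after others have been canonized.

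\begin{defn}{(1.1) Definition}
Let $1\le n\le3$. An \emph{$n$-pattern} is a function $\pi$ into $2$ whose domain is a set of fewer than $\kappa$ pairs $(F,u)$, with $u\subseteq n$ and $F\in\Gamma_{|u|}$. It \emph{holds at} $t\in[\chi]^n$ if $g(F(t_u))=\pi(F,u)$ for all $(F,u)\in\dom\pi$.

Let $c:[\chi]^n\to\nu$ be in $V_1$, where $\nu<\kappa$. A \emph{code for $c$ on} $X\in D$ is a sequence $((\pi_\xi,i_\xi)\mid\xi<\kappa)\in V$ of $n$-patterns and ordinals $i_\xi<\nu$ such that:
\begin{itemize}
\item[(a)] $X$ is free for the set of functions mentioned in the $\pi_\xi$;
\item[(b)] every $n$-pattern is compatible with some $\pi_\xi$, and if $\pi_\xi,\pi_\zeta$ are compatible then $i_\xi=i_\zeta$;
\item[(c)] for every $t\in[X]^n$ there is $\xi$ such that $\pi_\xi$ holds at $t$ and $c(t)=i_\xi$.
\end{itemize}
\end{defn}

\begin{stmt}{(1.2) Lemma}
Let $(\nu_\alpha\mid\alpha<\kappa)\in V$ be a sequence of cardinals below $\kappa$, and let $(c_\alpha\mid\alpha<\kappa)\in V_1$, where $c_\alpha:[\chi]^n\to\nu_\alpha$. Then $V$ contains a sequence of codes for the $c_\alpha$, all on the same $X\in D$.
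\end{stmt}

\begin{proof}
Work in $V$, with a name for the sequence. Since $D$ is $\chi$-complete, it is enough to treat a single name $\dot c$ for a function $[\chi]^n\to\nu$. For each $t$, list a maximal antichain of conditions deciding $\dot c(t)$ as $(p_{t,\xi}\mid\xi<\kappa)$, with repetitions if necessary. Enumerate $\dom p_{t,\xi}$ increasingly, and let $F_{\xi,\eta}(t)$ be its $\eta$-th element.

As $2^\kappa<\chi$, there is $X\in D$ such that the order types of these domains, the values $p_{t,\xi}(F_{\xi,\eta}(t))$, and the values $i_\xi$ forced for $\dot c(t)$ are all independent of $t\in[X]^n$. By (C1), we may shrink $X$ so that each $F_{\xi,\eta}$ has the form $t\mapsto F(t_u)$ on $[X]^n$, with $F\in\Gamma_{|u|}$. Shrink it again so that it is free for these $F$. There are then patterns $\pi_\xi$ such that, for all $t\in[X]^n$,
$$p_{t,\xi}=\{(F(t_u),\pi_\xi(F,u))\mid(F,u)\in\dom\pi_\xi\}.$$
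For fixed $t$, the map $(F,u)\mapsto F(t_u)$ is one-to-one on the pairs which occur. So (b) follows from the corresponding properties of the $p_{t,\xi}$, and (c) follows from genericity.
\end{proof}

We next attach to each $y<\chi$ an ideal copy of $y$.

\begin{defn}{(1.3) Definition}
For $y<\chi$, add to the ordered set $\chi$ a new point $y^-$, immediately below $y$. We call it a \emph{virtual point}. Let $Q_y\in V$ be the set of functions $q$ into $2$ whose domain consists of fewer than $\kappa$ pairs $(F,a)$, where
$$y^-\in a\subseteq\chi\cup\{y^-\},\qquad |a|\le3,\qquad F\in\Gamma_{|a|}.$$
Order $Q_y$ by extension. In $V_1$, choose for each $y$ a $\kappa$-complete ultrafilter $E_y$ on the set $Q_y$ which contains every dense open subset of $Q_y$, and every set
$$\{q\mid q(F,b\cup\{y^-\})=g(F(b\cup\{y\}))\},$$
for $b\in[\chi\setminus\{y\}]^{\le2}$ and $F\in\Gamma_{|b|+1}$.
\end{defn}

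Such an ultrafilter exists, since any fewer than $\kappa$ of these sets have a common member. To find one, first satisfy the requirements of the second kind, and then extend successively into the dense open sets, taking unions at limits.

Fix a code for $c:[\chi]^n\to\nu$ on $X$. Let $y\in X$, $b\in[X]^{n-1}$ and $t=b\cup\{y^-\}$; we allow $y\in b$. Say that $q\in Q_y$ \emph{reads $i$ at $t$} if for some $\xi$ with $i_\xi=i$, and all $(F,u)\in\dom\pi_\xi$,
$$\pi_\xi(F,u)=\begin{cases}q(F,t_u)&\text{if }y^-\in t_u,\\ g(F(t_u))&\text{if }y^-\notin t_u.\end{cases}$$
By (1.1)(b), $q$ reads at most one value at $t$.

\begin{stmt}{(1.4) Lemma}
There is a unique $i<\nu$ which is read at $t$ by $E_y$-almost every $q$. If $y\notin b$, then $i=c(b\cup\{y\})$.
\end{stmt}

\begin{proof}
The set of $q$ which read some value is open. For the first assertion it suffices to show that it is dense, since $\nu<\kappa$. Let $q\in Q_y$ and $p\in\mathbf P$. Define a pattern $\pi$, on the pairs mentioned in the code, by $\pi(F,u)=q(F,t_u)$ if $y^-\in t_u$, and $\pi(F,u)=p(F(t_u))$ otherwise, whenever these are defined. Some $\pi_\xi$ is compatible with $\pi$. Since $X$ is free, we can extend $q$ to $q'$ and $p$ to $p'$ by adding the values prescribed by $\pi_\xi$. Then $p'$ forces that $q'$ reads $i_\xi$. As $p$ was arbitrary, in $V_1$ some extension of $q$ reads a value.

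If $y\notin b$, take $\pi_\xi$ which holds at $b\cup\{y\}$. The points $y^-$ and $y$ have the same position relative to $b$, and $|\pi_\xi|<\kappa$. So, by the choice of $E_y$, almost every $q$ reads $i_\xi$ at $t$.
\end{proof}

We write $c(b\cup\{y^-\})$ for this $i$, the code being understood. The next lemma is our version of the copying argument of \cite{SS}.

\begin{stmt}{(1.5) Lemma}
Suppose we have codes on $X$ for finitely many colourings, and $X$ is free for the set of all functions mentioned in these codes. Let $y\in X$ with $\cf y\ge\kappa$. Let $B\in V$ be a subset of $X\cap y$ which is unbounded in $y$, and let $S\in V_1$ be a subset of $X$ of size $<\kappa$. Then there is $z\in B$, above all members of $S\cap y$, such that
$$c(b\cup\{z\})=c(b\cup\{y^-\})$$
for each of the given colourings $c$ and all $b\subseteq S$ of the appropriate size.
\end{stmt}

\begin{proof}
By $\kappa$-completeness, some $q$ reads $c(b\cup\{y^-\})$ at $b\cup\{y^-\}$ for all these $c$ and $b$. We may restrict $q$ to the pairs $(F,a)$ such that $F$ is mentioned in the codes and $a\subseteq S\cup\{y^-\}$. Note that $q,S\in V$. For $z\in B$ above $S\cap y$, let
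$$q^z=\{(F(b\cup\{z\}),\,q(F,b\cup\{y^-\}))\mid(F,b\cup\{y^-\})\in\dom q,\ b\subseteq S\}.$$
Since $X$ is free, the $q^z$ are conditions in $\mathbf P$ with pairwise disjoint domains. There are at least $\kappa$ such $z$, so every condition is compatible with some $q^z$. Hence $q^z\subseteq g$ for some $z$. Replacing $y^-$ by this $z$ preserves the order of $S\cup\{y^-\}$. Therefore the pattern by which $q$ reads its value at $b\cup\{y^-\}$ holds at $b\cup\{z\}$.
\end{proof}

\head{\S 2. CHANGING THE COFINALITY}

In $V_1$, fix a sequence $(U_l\mid l<\theta)$ of normal measures on $\kappa$ which is increasing in the Mitchell order. Let $\mathbf M$ be the associated Magidor forcing, \cite{Ma}, so that $W$ is an $\mathbf M$-generic extension of $V_1$. It adds an increasing sequence $(\kappa_l\mid l<\theta)$ of cardinals, cofinal in $\kappa$, and we arrange that $\kappa_0>\theta$.

A condition has a finite \emph{stem}, which specifies $\kappa_l$ for finitely many $l$. For every other $l$ it has a set of candidates for $\kappa_l$, which belongs to $U_l$ when $l$ is above the stem. A condition is extended by adding candidates to the stem and shrinking the remaining sets. We use the following facts from \cite{Ma}.
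\begin{itemize}
\item[(M1)] $\mathbf M$ preserves cardinals and adds no subsets of $\theta$. In $W$, $\kappa$ is a strong limit cardinal of cofinality $\theta$.
\item[(M2)] Suppose that $\alpha$ is a possible value of $\kappa_l$. The conditions whose stem says $\kappa_l=\alpha$ form the product of a lower part $\mathbf M_{l,\alpha}$, of size at most $2^{|\alpha|+\theta}$, and an upper part, which concerns the indices above $l$. For each sentence $\psi$ of the forcing language there is an upper condition with empty stem, $A=(A_k\mid l<k<\theta)$ with $A_k\in U_k$, such that $(r,A)$ decides $\psi$ for a dense set of $r\in\mathbf M_{l,\alpha}$.
\end{itemize}
In particular, $2^\kappa\ge\chi$ in $W$. We now show that a colouring in $W$ can be recovered, on small sets, from colourings to which \S 1 applies.

\begin{stmt}{(2.1) Lemma}
Let $c:[\chi]^n\to\nu$ be in $W$, where $\nu<\kappa$, and let $\nu_\alpha$ be the cardinal $2^{2^{|\alpha|+\theta+\nu}}$ of $V$. There are a sequence $(c_\alpha\mid\alpha<\kappa)\in V_1$, with $c_\alpha:[\chi]^n\to\nu_\alpha$, and a sequence $(\varphi_l\mid l<\theta)\in W$, with $\varphi_l:\nu_{\kappa_l}\to\nu$, which have the following property. If $(T_\alpha\mid\alpha<\kappa)\in V_1$ is a sequence of subsets of $\chi$ of size $<\kappa$, then for all sufficiently large $l<\theta$,
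$$c(t)=\varphi_l(c_{\kappa_l}(t))\quad\text{for all }t\in[T_{\kappa_l}]^n.$$
\end{stmt}

\begin{proof}
Work in $V_1$, with a name $\dot c$. Given $l,\alpha$ as in (M2) and $t\in[\chi]^n$, apply (M2) to each of the sentences ``$\dot c(t)=i$'', for $i<\nu$. Intersect the resulting upper conditions, to get $A(l,\alpha,t)$. Put
$$R_{l,\alpha}(t)=\{(r,i)\in\mathbf M_{l,\alpha}\times\nu\mid(r,A(l,\alpha,t))\text{ forces }\dot c(t)=i\}.$$
If $\alpha$ is not a possible value of $\kappa_l$, put $R_{l,\alpha}(t)=\emptyset$. Let $c_\alpha(t)=(R_{l,\alpha}(t)\mid l<\theta)$. For each $\alpha$ there are at most $\nu_\alpha$ such sequences, and we identify them with ordinals below $\nu_\alpha$. In $W$, let $\varphi_l$ send such a sequence to the unique $i$ for which its $l$-th term contains a pair $(r,i)$ with $r$ in the generic filter on $\mathbf M_{l,\kappa_l}$. In all other cases let the value of $\varphi_l$ be $0$.

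Given $(T_\alpha\mid\alpha<\kappa)$ and $k<\theta$, let $A^*_k$ be the set of $\beta<\kappa$ which belong to $A(l,\alpha,t)_k$ whenever this is defined, $\alpha<\beta$ and $t\in[T_\alpha]^n$. By completeness and normality, $A^*_k\in U_k$. By density, the generic filter contains a condition $p$ whose $k$-th set of candidates is included in $A^*_k$, for all $k$ above its stem.

Let $l$ be above the stem of $p$, let $\alpha=\kappa_l$, and let $t\in[T_\alpha]^n$. Consider an extension of $p$ whose stem says $\kappa_l=\alpha$. Its stem entries and candidates at any $k>l$ lie in $A^*_k\setminus(\alpha+1)$, so its upper part extends $A(l,\alpha,t)$. Thus $A(l,\alpha,t)$ is in the generic filter on the upper part. By the density in (M2), $c(t)=i$ iff $(r,i)\in R_{l,\alpha}(t)$ for some $r$ in the generic filter on the lower part.
\end{proof}

For $c$ as in (2.1), we fix the $c_\alpha$ and the $\varphi_l$, and we use (1.2) to fix codes for the $c_\alpha$ on some $X^c\in D$. For $y\in X^c$, $b\in[X^c]^{n-1}$ and $l<\theta$, define
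$$c^l(b\cup\{y^-\})=\varphi_l\bigl(c_{\kappa_l}(b\cup\{y^-\})\bigr).$$
The same notation applies when $c$ takes its values in any set of size $<\kappa$ in $W$.

\head{\S 3. BUILDING THE RED SET}

We can now prove Theorem 1. By (M1), what remains is the following.

\begin{stmt}{Theorem 1*}
In $W$, if $4\le m<\omega$, $\gamma$ is infinite and $2^\gamma<\theta$, then $\chi\rightarrow(\kappa,(m)_\gamma)^3$.
\end{stmt}

\noindent{\it Proof.} Let $d:[\chi]^3\to\gamma$ be in $W$, and assume that no set of size $m$ is homogeneous for a green colour. We shall find a red set of size $\kappa$. We first derive two more colourings from $d$.

\begin{defn}{(3.1) Definition}
For distinct $x,y\in X^d$, define $N(x,y):\theta\to\gamma$ by
$$N(x,y)(l)=d^l(\{x,y^-,y\}).$$
For $x<y$ in $X^d$, let $e(\{x,y\})=(N(x,y),N(y,x))$, and give $e$ a fixed value of the same form on the other pairs. For $y\in X^e$, let
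$$f(y)=(e^l(\{y^-,y\})\mid l<\theta),$$
and give $f$ a fixed value elsewhere. We regard $f$ as a colouring of $[\chi]^1$.
\end{defn}

Both $e$ and $f$ take values in sets of size $2^\theta<\kappa$, so \S 2 does apply to them. Choose $X\in D$, included in $X^d\cap X^e\cap X^f$, which is free for all the functions mentioned in the codes of the $d_\alpha,e_\alpha,f_\alpha$. In $V$, let $X_0=X$ and
$$X_{k+1}=\{y\in X_k\mid\cf y\ge\kappa\text{ and }X_k\cap y\text{ is unbounded in }y\}.$$
These sets are in $D$. Fix $w\in X_m$.

In $V_1$, where $\kappa$ is regular, we define sets $T_\alpha\subseteq X$ of size $<\kappa$ by recursion on $\alpha<\kappa$. Let $T^-_\alpha=\{w\}\cup\bigcup_{\beta<\alpha}T_\beta$. For each $y\in T^-_\alpha\cap X_1$, take the largest $k<m$ with $y\in X_{k+1}$, and choose a set $Z_\alpha(y)\subseteq X_k\cap y$ of order type $\alpha$, as follows. Its members are chosen in increasing order. Each is obtained by applying (1.5) to $d_\alpha,e_\alpha,f_\alpha$, with $B=X_k\cap y$, and with $S$ consisting of $T^-_\alpha$ and the earlier members. Let $T_\alpha$ be the union of $T^-_\alpha$ and all these $Z_\alpha(y)$.

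Return to $W$. Choose $l^*<\theta$ such that, for this sequence and each of $d,e,f$, the conclusion of (2.1) holds for all $l\ge l^*$. From now on, all levels $l$ lie in $[l^*,\theta)$. Write $T(l)$ for $T^-_{\kappa_l}$ and $Z(y,l)$ for $Z_{\kappa_l}(y)$. Then $Z(y,l)$ has size $\kappa_l$, is disjoint from $T(l)$, and is included in $T(l')$ whenever $l'>l$.

\begin{stmt}{(3.2) Lemma}
Let $y\in T(l)\cap X_1$ and $z\in Z(y,l)$. For distinct $x,x'$ in $\bigl(T(l)\cup(Z(y,l)\cap z)\bigr)\setminus\{y\}$:
\begin{itemize}
\item[(a)] $d(x,x',z)=d(x,x',y)$;
\item[(b)] $N(x,z)=N(x,y)$, $N(z,x)=N(y,x)$ and $f(z)=f(y)$;
\item[(c)] $d(x,z,y)=N(x,y)(l)$;
\item[(d)] $(N(z,y),N(y,z))=f(y)(l)$.
\end{itemize}
\end{stmt}

\begin{proof}
Let $c$ be one of $d,e,f$, and let $b\subseteq T(l)\cup(Z(y,l)\cap z)$ have the appropriate size. By the choice of $l^*$ and of $z$,
$$c(b\cup\{z\})=\varphi_l(c_{\kappa_l}(b\cup\{z\}))=\varphi_l(c_{\kappa_l}(b\cup\{y^-\}))=c^l(b\cup\{y^-\}).$$
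Taking $b=\{x,y\}$ for $d$, and $b=\{y\}$ for $e$, gives (c) and (d). If $y\notin b$, then by (1.4) the displayed value is also $\varphi_l(c_{\kappa_l}(b\cup\{y\}))=c(b\cup\{y\})$. Since $x<z$ iff $x<y$, this gives (a) and (b).
\end{proof}

Write $f(w)(l)=(\up_l,\dn_l)$, where $\up_l,\dn_l:\theta\to\gamma$. Every point used below is reached from $w$ by finitely many steps from a point $y$ to a member of some $Z(y,l)$. By (3.2)(b), $f$ has the value $f(w)$ at all such points. So, for such $y$ and for $z\in Z(y,l)$,
$$(\ast)\qquad N(z,y)=\up_l\quad\text{and}\quad N(y,z)=\dn_l.$$
If $z<z'<z''$ are in $Z(y,l)$, then $d(z,z',z'')=d(z,z',y)=\up_l(l)$, by (3.2)(a), (3.2)(c) and $(\ast)$. Thus the infinite set $Z(y,l)$ is homogeneous, and therefore
$$(\ast\ast)\qquad Z(y,l)\text{ is red.}$$

\begin{stmt}{(3.3) Lemma}
There is a level $l$ such that $\up_l(l')=\dn_l(l')=0$ for unboundedly many $l'<\theta$.
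\end{stmt}

\begin{proof}
Otherwise, since $\theta$ is regular, there is a set of $\theta$ levels such that $(\up_l(l'),\dn_l(l'))\ne(0,0)$ for any two of them, $l<l'$. Since $\theta>2^\gamma$, the Erd\H{o}s--Rado theorem gives $l_1<\dots<l_{m-1}$ on which this pair is constant. One of its two entries is a green colour $i$.

\emph{Case 1: $\up_{l_r}(l_s)=i$ for $r<s$.} Choose $z_r\in Z(w,l_r)$. For $r<s$, we have $d(z_r,z_s,w)=N(z_r,w)(l_s)=i$, by (3.2)(c) and $(\ast)$. For $r<s<t$, we have $d(z_r,z_s,z_t)=d(z_r,z_s,w)=i$, by (3.2)(a). So $\{w,z_1,\dots,z_{m-1}\}$ is homogeneous for $i$.

\emph{Case 2: $\dn_{l_r}(l_s)=i$ for $r<s$.} Let $z_0=w$ and choose $z_r\in Z(z_{r-1},l_r)$ for $1\le r<m$. This is possible because, inductively, $z_r\in X_{m-r}$. For $r<s$, repeated use of (3.2)(b) gives $N(z_r,z_s)=N(z_r,z_{r+1})=\dn_{l_{r+1}}$. For $r<s<t$, repeated use of (3.2)(a), followed by (3.2)(c), gives
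$$d(z_r,z_s,z_t)=d(z_r,z_s,z_{s+1})=N(z_r,z_s)(l_{s+1})=\dn_{l_{r+1}}(l_{s+1})=i.$$
So $\{z_0,\dots,z_{m-1}\}$ is homogeneous for $i$.

Both cases contradict our assumption on $d$.
\end{proof}

Fix $l$ as in (3.3), and an increasing sequence $(l_j\mid j<\theta)$ of levels above $l$ with $\up_l(l_j)=\dn_l(l_j)=0$. Our representatives are the first $\theta$ members of $Z(w,l)$, listed increasingly as $(y_j\mid j<\theta)$. By (3.2)(b) and $(\ast)$, for $i<j$,
$$N(y_i,y_j)=N(y_i,w)=\up_l,\qquad N(y_j,y_i)=N(w,y_i)=\dn_l.$$
Replace $y_j$ by the block $H_j=Z(y_j,l_j)$, and let $H=\bigcup_{j<\theta}H_j$. Then $H$ has size $\kappa$.

\begin{stmt}{(3.4) Lemma}
$H$ is red.
\end{stmt}

\begin{proof}
The set $T(l_j)$ contains all the representatives and includes $H_i$ for all $i<j$. This justifies the uses of (3.2) below. A triple inside one block is red by $(\ast\ast)$. There are three other kinds of triple.

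If $x\in H_i$, $x'\in H_j$, $x''\in H_k$ and $i<j<k$, then
$$d(x,x',x'')=d(x,x',y_k)=d(x,y_j,y_k)=d(y_i,y_j,y_k)=0,$$
by three applications of (3.2)(a), and $(\ast\ast)$ for $Z(w,l)$.

If $x\in H_i$, $z<z'$ are in $H_j$ and $i<j$, then by (a), (c) and (b) of (3.2),
$$d(x,z,z')=d(x,z,y_j)=N(x,y_j)(l_j)=N(y_i,y_j)(l_j)=\up_l(l_j)=0.$$

If $z<z'$ are in $H_i$, $x\in H_j$ and $i<j$, then by (a), used twice, and (c),
$$d(z,z',x)=d(z,z',y_j)=d(z,y_i,y_j)=N(y_j,y_i)(l_i)=\dn_l(l_i)=0.$$
\end{proof}

With (3.4), Theorem 1* is established, and so are Theorem 1 and Corollary 2.

\head{\S 4. USING SQUARE}

It remains to prove the result which gives the other half of Corollary 4.

\begin{stmt}{Theorem 3}
Let $\omega<\theta=\cf\kappa<\kappa$ and let $\gamma$ be infinite. If $\square_\kappa$ holds and $\theta\not\rightarrow(\theta,(3)_\gamma)^2$, then $\kappa^+\not\rightarrow(\kappa,(4)_\gamma)^3$.
\end{stmt}

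\noindent{\it Proof.} We use Todorcevic's walks and their maximal weights, \cite{To}. Let $(C_\xi\mid\xi<\kappa^+)$ be a $\square_\kappa$-sequence, with $C_{\xi+1}=\{\xi\}$. Fix an increasing sequence $(\mu_i\mid i<\theta)$ of infinite cardinals, cofinal in $\kappa$. For $x\le y<\kappa^+$, the walk from $y$ to $x$ starts at $y$ and passes from each point $\xi>x$ to $\min(C_\xi\setminus x)$. The \emph{weight} of that step is $\ot(C_\xi\cap x)<\kappa$. For $x<y$, let $\rho(x,y)$ be the least $i$ such that all the weights are below $\mu_i$. Given $y$, the sequence of weights determines $x$, so
$$(\dagger)\qquad|\{x<y\mid\rho(x,y)\le i\}|\le\mu_i.$$

\begin{stmt}{(4.1) Lemma}
Let $\varepsilon<\delta$ be a limit point of $C_\delta$, and let $y\ge\varepsilon$. There are $\beta<\varepsilon$ and $t<\theta$ such that $\rho(x,y)=\max(t,\rho(x,\delta))$ whenever $\beta<x<\varepsilon$.
\end{stmt}

\begin{proof}
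Let $\xi$ be the first point of the walk from $y$ to $\varepsilon$ for which $C_\xi\cap\varepsilon$ is unbounded in $\varepsilon$; possibly $\xi=\varepsilon$. Let $\beta<\varepsilon$ bound the sets $C_{\xi'}\cap\varepsilon$ for the earlier points $\xi'$. Let $t$ be least such that the weights of the steps leading to $\xi$ are below $\mu_t$. For $\beta<x<\varepsilon$, the walk from $y$ to $x$ reaches $\xi$ by the same steps, with the same weights. Since $C_\xi\cap\varepsilon=C_\varepsilon=C_\delta\cap\varepsilon$, its remaining weights are those of the walk from $\delta$ to $x$.
\end{proof}

Let $\sigma$ witness $\theta\not\rightarrow(\theta,(3)_\gamma)^2$. Say that a triple $x<y<z$ has
\begin{itemize}
\item[] \emph{type 0} if $\rho(x,y)=\rho(x,z)<\rho(y,z)$,
\item[] \emph{type 1} if $\rho(x,y)<\rho(x,z)=\rho(y,z)$.
\end{itemize}
If it has type $k$ and $i=\sigma(\rho(x,y),\rho(y,z))\neq0$, give it the green colour $(i,k)$. All other triples are red.

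Suppose that $x_0<x_1<x_2<x_3$ is homogeneous for $(i,k)$. If $k=0$, then the $\rho(x_r,x_3)$, for $r<3$, form a triangle of $\sigma$-colour $i$. If $k=1$, the same is true of the $\rho(x_0,x_r)$, for $r>0$. Both are impossible.

Finally, let $H\subseteq\kappa^+$ have order type $\kappa$; we show that it is not red. Let $\delta=\sup H$, and let $(\varepsilon_j\mid j<\theta)$ be an increasing continuous sequence of limit points of $C_\delta$, cofinal in $\delta$. Since $H\setminus\varepsilon_j$ has size $\kappa$, by $(\dagger)$ it has a member $y_j$ with $r_j=\rho(y_j,\delta)>j$. Let $\beta_j,t_j$ be given by (4.1) for $\varepsilon_j$ and $y_j$. By Fodor's lemma, the $\beta_j$ are bounded below $\delta$ on a stationary set. Thinning out, we get $J\subseteq\theta$ of size $\theta$ such that for $i<j$ in $J$,
$$\beta_j<y_i<\varepsilon_j,\qquad\text{and so}\qquad\rho(y_i,y_j)=\max(t_j,r_i).$$
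We may assume that the $t_j$ are constant or strictly increasing on $J$.

If they are constant, thin out $J$ so that the $r_j$ are strictly increasing and exceed this constant. For $i<j<k$ in $J$, the triple $\{y_i,y_j,y_k\}$ then has type 0, and is green if $\sigma(r_i,r_j)\ne0$. If the $t_j$ are increasing, thin out $J$ so that $t_j>r_i$ for $i<j$. The triple then has type 1, and is green if $\sigma(t_j,t_k)\ne0$. Since $\sigma$ has no red set of size $\theta$, in either case $H$ contains a green triple. This proves Theorem 3. \qed

\end{document}
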